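# Essential Reductivity of Cyclic and Zero-Based Submodules on the Ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas conjectured that a submodule of the Bergman module in $m$ variables is $p$-reductive for $p>m$ whenever its complement is spanned by generalized eigenvectors. We disprove this on every ball of dimension $m\ge3$: for the functions vanishing on a suitable discrete set, the self-commutators are not even compact. In dimension two, on the other hand, we prove that all such submodules, and all cyclic ones, are essentially reductive, with no regularity assumed at the boundary. More generally, we determine exactly which Hardy and weighted Bergman modules on balls have these properties. In two variables the unweighted Bergman module is the last one that does.

## 0. Introduction

A Hilbert module over $\mathbb C[z_1,\dots,z_m]$ is *essentially reductive* if the commutators of the coordinate multipliers with their adjoints are compact. It is *$p$-reductive* if they lie in the Schatten $p$-class. On the disk, the Bergman module has submodules which are not essentially reductive [ABFP]; see [GRS] for the ball. Two large classes on the disk are well behaved, however. One is the class of cyclic submodules, by the Berger–Shaw Theorem [BS]. The other consists of the submodules whose orthogonal complement is spanned by joint generalized eigenvectors of the adjoint multipliers [D2, Theorems 0 and 2]. We call these *zero-based*. The main example is the submodule $I(V)$ of functions vanishing on a set $V$.

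Douglas conjectured [D2, Conjecture 6] that every zero-based submodule of the Bergman module of a strongly pseudoconvex domain in $\mathbb C^m$ is $p$-reductive for $p>m$. His Conjectures 7 and 8 extend this to finite multiplicity and to quasi-free modules. The parallel question for cyclic submodules asks for a Berger–Shaw Theorem in several variables.

The positive results known to us concern data which are algebraic or extend across the boundary. Monomial submodules were treated by Arveson [A] and Douglas [D1]. The homogeneous Arveson–Douglas conjecture was recently proved by Bruce and Dor-On [BD] and by Ding, Fang and Tang [DFT1]; see also [DFT2] on polynomial submodules. For varieties with regularity at the sphere, see [EE], [DTY], [W]. Cyclic submodules with a polynomial generator were treated in [DW] and [FX], and those with a generator holomorphic near the closed domain in [DGW].

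Here we allow arbitrary zero sets and arbitrary generators. Let $H_t(\mathbb B^m)$, $t\ge1$, be the space with kernel $(1-\langle z,w\rangle)^{-t}$. It is the Drury–Arveson module for $t=1$, the Hardy module for $t=m$, and the Bergman module for $t=m+1$.

If $m\ge3$, or if $m=2$ and $t>3$, we construct cyclic and zero-based submodules which are not essentially reductive (Theorems 4 and 5). Thus Conjectures 6, 7 and 8 are false. If $m=2$ and $2\le t\le3$, we prove that every cyclic or zero-based submodule is essentially reductive (Theorem 9). In that range we prove compactness only, not a Schatten class estimate.

Our counterexamples share some features with the method of [D1]. There a monomial submodule is cut into slices in fewer variables, and its self-commutators are shown to differ from the ambient ones by operators on its edges, which are compact. We show that finitely many zeros near the sphere can create an edge of full strength at almost no cost in norm. Infinitely many such edges destroy compactness, and the slices of [D1] carry the example to every $t$ when $m\ge3$. For the positive result we again slice down one dimension, now by parallel disks, and reassemble the slices by a Cauchy integral.

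Several other ideas are borrowed. Products with equally spaced zeros on circles go back to Horowitz [Ho], and the averaging in Lemma 2 is in the manner of Shub and Smale [SS]. The use of the Cauchy integral descends from the Hartogs–Rosenthal Theorem; compare Basener [Ba] on the three-sphere. The outer multiplier in Lemma 6 is a device of Privalov type. The one-variable input is the factorization theory of Hedenmalm [He] and of Aleman, Richter and Sundberg [ARS].

## 1. Two Tests for Essential Reductivity

The monomials are orthogonal in $H_t$, with
$$\|z^\alpha\|_t^2=\frac{\alpha!}{(t)_{|\alpha|}},\qquad (t)_k=t(t+1)\cdots(t+k-1).$$
Thus $H_s\subset H_t$ contractively for $s\le t$. For $t\ge m$ the norm is that of $L^2(v_t)$. Here $v_m=\sigma$ is normalized measure on the sphere, and for $t>m$, $v_t$ is the probability measure with density proportional to $(1-|z|^2)^{t-m-1}$. Throughout, $dA$ is planar area divided by $\pi$, and $d\zeta$ is normalized arc length on $\mathbb T$.

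We write $[f]$ for the submodule generated by $f$, and $Y_i$ for multiplication by $z_i$ on a submodule $\mathcal S$. Since $H_t$ is essentially reductive, $\mathcal S$ is so if and only if its quotient is [D1, Theorem 1].

A joint generalized eigenvector represents a linear combination of derivatives at a point $a$ of the open ball. Points with $|a|\ge1$ do not occur, because the powers of $1-\langle z,a\rangle/|a|^2$ are then cyclic in $H_t$.

**Lemma 1.** *Let $\mathcal S$ be a submodule of $H_t(\mathbb B^m)$.*

*(a) If $\mathcal S$ is essentially reductive, then $z_1\mathcal S+\dots+z_m\mathcal S$ is closed.*

*(b) Let $t\ge m$, and let $P$ be the projection of $L^2(v_t)$ onto $\mathcal S$. If the operators $B_iu=(1-P)\bar z_iu$ are compact on $\mathcal S$, then $\mathcal S$ is essentially reductive.*

*Proof.* The formula for the norms gives $\sum Y_i^*Y_i\ge\min(1,m/t)$. Under the hypothesis of (a), $\sum Y_iY_i^*$ is therefore Fredholm, so the row $(Y_1,\dots,Y_m)$ has closed range. Part (b) follows from $[Y_i^*,Y_j]=B_j^*B_i$. ∎

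## 2. Noncompact Edges: Two Variables

A homogeneous polynomial $e$ of degree $d$ in two variables spans the lower edge of $[e]$: it is orthogonal to $z_1[e]+z_2[e]$. We first find an $e$ for which this is stable when vanishing on the zero lines is only approximate. Put $[z,x]=z_1x_2-z_2x_1$.

**Lemma 2.** *Fix $T\ge2$. For all large $d$ there is a homogeneous polynomial $e$ of degree $d$, with $\|e\|_T=1$, which vanishes at unit vectors $x_1,\dots,x_d$ spanning distinct lines, and satisfies*
$$|\langle z_iq,e\rangle_T|\le Cd^{1-T/2}\Big(\sum_j|q(x_j)|^2\Big)^{1/2},\qquad i=1,2,$$
*for all homogeneous $q$ of degree $d-1$. The constant depends only on $T$.*

*Proof.* Let $p=\sum_k\xi_k\binom dk^{1/2}z_1^{d-k}z_2^k$, where the $\xi_k$ are independent standard complex Gaussians. Then
$$\mathbb E\int|p|^6d\sigma=6,\qquad \int|p|^2d\sigma=\frac1{d+1}\sum_k|\xi_k|^2 .$$
Almost surely $Q(w)=p(1,w)$ has $d$ simple zeros $w_j$. Let $x_j$ be $(1,w_j)$ normalized. By Euler's identity,
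$$|\nabla p(x_j)|^2=(1+|w_j|^2)^{2-d}|Q'(w_j)|^2.$$
Write $Q=\xi_0+Q_1$, and integrate first in $\xi_0$, substituting $\xi_0=-Q_1(w)$. Since $Q_1(w)$ has variance $(1+|w|^2)^d-1$,
$$\mathbb E\sum_j|\nabla p(x_j)|^{-2}=\int_{\mathbb C}(1+|w|^2)^{d-2}\,\mathbb E e^{-|Q_1(w)|^2}dA=\int_{\mathbb C}\frac{dA}{(1+|w|^2)^2}=1.$$
By Markov's inequality and the law of large numbers, for large $d$ we can fix $p$ with
$$\int|p|^6d\sigma\le24,\qquad\int|p|^2d\sigma\ge\tfrac12,\qquad\sum_j|\nabla p(x_j)|^{-2}\le4.$$

Put $p_j=p/[z,x_j]$. Then $|p_j(x_j)|=|\nabla p(x_j)|$, and Lagrange interpolation gives $q=\sum_jq(x_j)p_j/p_j(x_j)$. The function $1/[z,x_j]$ has the same norm in $L^{3/2}(\sigma)$ as $1/z_2$, which is finite. Hölder's inequality gives
$$\Big|\int z_ip_j\bar p\,d\sigma\Big|\le\int\frac{|p|^2}{|[z,x_j]|}\,d\sigma\le C.$$
Hence $|\int z_iq\bar p\,d\sigma|\le 2C(\sum|q(x_j)|^2)^{1/2}$. In degree $d$, the inner product of $H_T$ is that of $L^2(\sigma)$ multiplied by $(d+1)!/(T)_d\asymp d^{2-T}$. Take $e=p/\|p\|_T$. ∎

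Next we replace the $d$ lines by finitely many of their points near the sphere. In this section $u_k$ denotes the homogeneous part of $u$ of degree $k$, and $\|\cdot\|_\infty$ is the supremum over $\mathbb B^2$.

**Proposition 3.** *Let $T>3$, $\delta>0$ and $n\ge1$. There are homogeneous polynomials $e,F$ of positive degree, a finite set $V\subset\{1-\delta<|z|<1\}$ on which $F=1$, and a constant $L$, such that:*

1. *$\|e\|_T=1$, $\|F\|_T\le\delta$ and $\|eF\|_T\le1$;*
2. *$|\langle z_iu,e\rangle_T|\le\delta\|u\|_T+L\max_V|u|$ for $u\in H_T(\mathbb B^2)$ and $i=1,2$;*
3. *$\|u_k\|_\infty\le\delta\|u\|_{T-1}+L\max_V|u|$ for $u\in H_{T-1}(\mathbb B^2)$ and $k\le n$.*

*Proof.* We choose $d>n$ large, and then $N>d$ large depending on $d$. Constants $C$ depend only on $T$. Take $e$ and the $x_j$ from Lemma 2, and set
$$\varepsilon=d^{(3-T)/4},\qquad\gamma=\varepsilon d^{-1/2}N^{(T-1)/2},\qquad F=\gamma\sum_j\langle z,x_j\rangle^N.$$
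For large $N$ we have $\gamma\ge4$ and $\sum_{j'\ne j}|\langle x_j,x_{j'}\rangle|^N\le\frac12$ for every $j$. Then $\gamma/2\le|F(x_j)|\le3\gamma/2$, and the matrix $(\langle x_j,x_{j'}\rangle^k)$ has norm at most $3/2$ for all $k\ge N$.

The reproducing kernel of degree $k$ in $H_s$ is $\frac{(s)_k}{k!}\langle z,w\rangle^k$. Consequently, for $s\in\{T-1,T\}$,
$$\|F\|_T\le C\varepsilon,\qquad\sum_j|u_k(x_j)|^2\le Ck^{s-1}\|u\|_s^2\quad(k\ge N).\tag{1}$$
Also $[z,x_j]$ divides $e$, and by unitary invariance
$$\|[z,x_j]\langle z,x_j\rangle^N\|_T^2=N!/(T)_{N+1}\asymp N^{-T}.$$
So $\|eF\|_T=O(N^{-1/2})$ for fixed $d$. Since $\varepsilon\to0$ as $d\to\infty$, this gives assertion 1.

Let $V=\{\lambda x_j:\lambda^NF(x_j)=1,\ 1\le j\le d\}$. These points lie in the ball, and their norms tend to 1 as $N\to\infty$. For $k<d$, averaging over the $N$ points on the $j$th line gives
$$u_k(x_j)=\frac1N\sum_\lambda\lambda^{-k}u(\lambda x_j)-\sum_{l\ge1}F(x_j)^{-l}u_{k+lN}(x_j).$$
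By (1), the last sum has $\ell^2$-norm in $j$ at most
$$C\sum_{l\ge1}(2/\gamma)^l((l+1)N)^{(s-1)/2}\|u\|_s\le C\gamma^{-1}N^{(s-1)/2}\|u\|_s .$$
Therefore
$$\Big(\sum_j|u_k(x_j)|^2\Big)^{1/2}\le Cd^{1/2}\varepsilon^{-1}N^{(s-T)/2}\|u\|_s+2\gamma d^{1/2}\max_V|u|.\tag{2}$$

Now $\langle z_iu,e\rangle_T=\langle z_iu_{d-1},e\rangle_T$. Apply Lemma 2 and (2) with $s=T$. The resulting coefficient of $\|u\|_T$ is $Cd^{(3-T)/2}\varepsilon^{-1}=C\varepsilon$, which gives assertion 2.

Finally, the left side of (2) is a norm on the homogeneous polynomials of degree $k<d$, and this norm does not depend on $N$. Taking $s=T-1$ and $N$ large gives assertion 3. ∎

**Theorem 4.** *Let $T>3$. There are a discrete set $V\subset\mathbb B^2$ and a function $f\in H_T(\mathbb B^2)$ vanishing on $V$, with $f(0)=1$, such that no submodule $\mathcal S$ with $[f]\subset\mathcal S\subset I(V)$ is essentially reductive.*

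*Proof.* Start with $f_0=1$. At stage $n$ put
$$M_n=\|f_{n-1}\|_\infty\max(1,\|e_1\|_\infty,\dots,\|e_{n-1}\|_\infty),\qquad\delta_n=2^{-n}/M_n.$$
Take $e_n,F_n,V_n,L_n$ from Proposition 3 for $\delta_n$ and $n$, and set $f_n=f_{n-1}(1-F_n)$.

Since $\|f_n-f_{n-1}\|_T\le2^{-n}$, the $f_n$ converge to a function $f$. It has $f(0)=1$ and vanishes on the discrete set $V=\bigcup V_n$. Moreover,
$$\|e_nf\|_T\le2\|f_{n-1}\|_\infty+\sum_{j>n}\|e_n\|_\infty\|f_{j-1}\|_\infty\delta_j\le3M_n.$$
Thus
$$\langle e_nf,e_n\rangle_T=1,\qquad\delta_n\|e_nf\|_T\to0.\tag{3}$$

Suppose that $\mathcal S$ is essentially reductive. Since $e_n(0)=0$, Lemma 1(a) and the open mapping theorem give $e_nf=z_1g_1+z_2g_2$, with $g_i\in\mathcal S$ and $\|g_i\|_T\le C\|e_nf\|_T$, uniformly in $n$. The $g_i$ vanish on $V_n$. Pairing with $e_n$ and using assertion 2 yields $1\le2C\delta_n\|e_nf\|_T$, contrary to (3). ∎

## 3. Noncompact Edges: Three or More Variables

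As in [D1], fixing the exponents of all but two variables gives a weighted shift in two variables. Write
$$u(z_1,z_2,z_3,0,\dots,0)=\sum_jz_3^ju^{(j)}(z_1,z_2).$$
For $g=g(z_1,z_2)$ we have $\|z_3^jg\|_t^2=\frac{j!}{(t)_j}\|g\|_{t+j}^2$. So the $j$th slice is $H_{t+j}(\mathbb B^2)$, and Theorem 4 applies to it for large $j$.

**Theorem 5.** *Let $m\ge3$ and $t\ge1$. There are a discrete set $V'\subset\mathbb B^m$ and a nonzero $f'\in H_t(\mathbb B^m)$ vanishing on $V'$, such that no submodule $\mathcal S$ with $[f']\subset\mathcal S\subset I(V')$ is essentially reductive.*

*Proof.* Choose an integer $k\ge0$ with $T=t+k>3$, and keep the notation of the last proof. Put $f'=z_3^kf$ and
$$V'=\bigcup_n\{(x,\rho_n,0,\dots,0):x\in V_n\},$$
with small $\rho_n>0$ to be chosen.

Let $u\in I(V')$, and suppose that $j\le k$ and $u^{(i)}=0$ for all $i<j$. Then for $x\in V_n$,
$$u^{(j)}(x)=-\sum_{i\ge1}\rho_n^iu^{(j+i)}(x).$$
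By Cauchy's estimates we can choose $\rho_n$, independently of $u$ and $j$, so small that this implies
$$L_n\max_{V_n}|u^{(j)}|\le\delta_n\|u\|_t.\tag{4}$$
If $j<k$, then $u^{(j)}\in H_{T-1}$. Letting $n\to\infty$ in assertion 3 of Proposition 3 shows that $u^{(j)}=0$. By induction, every $u\in I(V')$ has $u^{(j)}=0$ for $j<k$, and satisfies (4) with $j=k$.

If $\mathcal S$ were essentially reductive, Lemma 1(a) would give $e_nf'=\sum_{i=1}^mz_ig_i$, with $g_i\in\mathcal S$ and $\|g_i\|_t\le C\|e_nf\|_T$. The terms with $i\ge3$ contribute nothing to the $k$th slice, so
$$e_nf=z_1g_1^{(k)}+z_2g_2^{(k)}.$$
Assertion 2 and (4) now give $1\le C'\delta_n\|e_nf\|_T$, contrary to (3). ∎

The complement of $I(V')$ is spanned by reproducing kernels. Hence the case $t=m+1$ disproves Conjectures 6, 7 and 8 of [D2]. Theorem 5 applies equally to the functions vanishing on the hypersurface $\{f'=0\}$.

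## 4. Slicing by Disks

In this section and the next, $m=2$ and $2\le t\le3$. Let $A^2$ be the Bergman space of the disk $\mathbb D$. Put $X=H^2(\mathbb D)$ if $t=2$, and $X=A^2$ if $t>2$. For $c\in\mathbb D$ define
$$r_c=(1-|c|^2)^{1/2},\qquad u_c(\lambda)=u(r_c\lambda,c),\qquad\tau_c(z)=\frac{r_cz_1}{1-\bar cz_2}.$$
Then $\tau_c(r_c\lambda,c)=\lambda$, and on the closed ball
$$1-|\tau_c(z)|^2\ge\Big|\frac{z_2-c}{1-\bar cz_2}\Big|^2\ge\tfrac14|z_2-c|^2.\tag{5}$$
In the coordinates $(r_c\zeta,c)$ on the sphere, $d\sigma=dA(c)\,d\zeta$. This for $t=2$, and the inclusion $H_t\subset H_3$ for $t>2$, give
$$\int_{\mathbb D}r_c^2\|u_c\|_X^2\,dA(c)\le\|u\|_t^2.\tag{6}$$

For $\psi\in L^1(v_t)$ and $\varphi\in H^\infty(\mathbb D)$ set
$$\Lambda_c^\psi(\varphi)=\int\frac{\varphi(\tau_c(z))}{z_2-c}\,\psi(z)\,dv_t(z).$$
This is defined whenever $\int|\psi||z_2-c|^{-1}dv_t<\infty$, hence for almost every $c$. Since $\int_{\mathbb D}(w-c)^{-1}dA(c)=\bar w$ for $|w|\le1$,
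$$\int\bar z_2\psi\,dv_t=\int_{\mathbb D}\Lambda_c^\psi(1)\,dA(c).\tag{7}$$

After a small correction, most of these functionals are bounded in the norm of $A^2$.

**Lemma 6.** *Given $r,\eta\in(0,1)$, there is a constant $K$ with the following property. For each $\psi\in L^1(v_t)$ there is a set $E$ with $A(E)\le\eta$ such that, for $|c|\le r$ and $c\notin E$, some $b\in H^\infty(\mathbb D)$ satisfies $|b|\le1$, $b(0)\ge1-\eta$ and*
$$|\Lambda_c^\psi(b\varphi)|\le K\|\psi\|_{L^1}\|\varphi\|_{A^2}\qquad(\varphi\in H^\infty(\mathbb D)).$$

*Proof.* For fixed $z_2\ne c$, the function $\varphi(\tau_c(z))/(z_2-c)$ is holomorphic in $z_1$ on the closed slice. So we may sweep $\psi v_t$ to the boundary of each slice by the Poisson kernel. This preserves $\Lambda_c^\psi$, does not increase the total variation, and yields a measure absolutely continuous with respect to $\sigma$. We may therefore assume $v_t=\sigma$. Constants may depend on $r$.

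*A square function.* For $a\in\mathbb D$ put
$$\Phi(c,a)=\Lambda_c^\psi\big((1-\bar a\lambda)^{-2}\big),\qquad I_a=\{\zeta\in\mathbb T:|\zeta-a|<2(1-|a|)\}.$$
The arc $I_a$ has measure $|I_a|\asymp1-|a|$. For $\xi=(r_c\zeta,c)$ with $|c|\le r$ define
$$\mathcal G\psi(\xi)^2=\int_{\{a:\,\zeta\in I_a\}}|\Phi(c,a)|^2\,\frac{dA(a)}{|I_a|},$$
and put $\mathcal G\psi(\xi)=0$ for $|c|>r$. We claim that
$$\sigma(\mathcal G\psi>x)\le C\|\psi\|_{L^1}/x\qquad(x>0).\tag{8}$$

Substitute $a=\zeta s$. Then $\mathcal G\psi$ is the norm of an integral operator with values in $L^2(\Gamma,dA(s)/|I_s|)$, where $\Gamma=\{s:1\in I_s\}$. For $|c|\le r$ its kernel is
$$\kappa(\xi,z)(s)=\frac1{(z_2-c)(1-\bar s\omega)^2},\qquad\omega=\bar\zeta\tau_c(z),\qquad1-\omega=\frac{1-\langle z,\xi\rangle}{1-\bar cz_2}.$$
The measure $\sigma$ is doubling for the metric $d(z,\xi)=|1-\langle z,\xi\rangle|^{1/2}$. We use the Calderón–Zygmund Theorem [CW, Chapter III] in its Hilbert space valued form. It states that an operator bounded on $L^2$, and given off the support of $\psi$ by a kernel with
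$$\sup_{z,z'}\int_{d(z,\xi)\ge2d(z,z')}\|\kappa(\xi,z)-\kappa(\xi,z')\|\,d\sigma(\xi)<\infty,\tag{9}$$
is of weak type $(1,1)$.

*The $L^2$ bound.* With $\psi_n(w)=\int\psi(r_w\zeta,w)\zeta^nd\zeta$, we have
$$\int_{\mathbb T}(\mathcal G\psi)^2d\zeta=\sum_{n\ge0}(n+1)|\Lambda_c^\psi(\lambda^n)|^2,\qquad
\Lambda_c^\psi(\lambda^n)=\int_{\mathbb D}\Big(\frac{r_cr_w}{1-\bar cw}\Big)^n\frac{\psi_n(w)}{w-c}\,dA(w).$$
By (5), the last kernel is at most $e^{-n|w-c|^2/8}/|w-c|$. The integral of this function over $|w-c|\le2$ is $O((n+1)^{-1/2})$. Young's and Bessel's inequalities give $\|\mathcal G\psi\|_{L^2}\le C\|\psi\|_{L^2}$.

*Condition (9).* Let $\rho=d(z,z')$ and $R\le d(z,\xi)<2R$, where $R\ge2\rho$. Let $\omega'$ correspond to $z'$. Then $|1-\omega|\asymp|1-\omega'|\asymp R^2$. Euclidean distance is at most $\sqrt2\,d$, and
$$\langle z-z',\xi\rangle=\langle z-z',\xi-z\rangle+(1-\langle z',z\rangle)=O(\rho R).$$
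Hence $|\omega-\omega'|\le C\rho R$. On $\Gamma$ we have $|1-\bar s\omega|\asymp|1-\omega|+1-|s|$, so integration in $s$ gives
$$\|\kappa(\xi,z)-\kappa(\xi,z')\|\le\frac C{R^3}\Big|\frac1{z_2-c}-\frac1{z_2'-c}\Big|+\frac{C\rho}{R^4|z_2'-c|}.$$
On this shell $|c-z_2|\le3R$, and for each $c$ the variable $\zeta$ lies in a set of measure $O(R^2)$. The integral over the shell is therefore $O((\rho/R)\log(R/\rho))$. Summing over $R=2^j\rho$, $j\ge1$, proves (9).

Thus (8) holds for $\psi\in L^2$. It extends to $L^1$ by Fatou's Lemma: along a subsequence, convergence in $L^1$ implies pointwise convergence of $\Phi(c,\cdot)$ for almost every $c$.

*The multiplier.* Normalize $\|\psi\|_{L^1}=1$ and put $U=\log^+(\mathcal G\psi/K)$. By (8), $\int U\,d\sigma\le C/K$. Fix an absolute constant $\beta$ such that the Poisson kernel at $a$ is at least $1/(\beta|I_a|)$ on $I_a$. For large $K$ we have
$$\beta\int_{\mathbb T}U(r_c\zeta,c)\,d\zeta\le\eta$$
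outside a set of $c$ of measure at most $\eta$.

For such $c$, let $b$ be the outer function with boundary modulus $e^{-\beta U}$ and $b(0)>0$. Then $|b|\le1$ and $b(0)\ge1-\eta$. Jensen's inequality gives $|b(a)|^2\le|I_a|^{-1}\int_{I_a}e^{-2U}d\zeta$. Hence
$$\int_{\mathbb D}|b(a)\Phi(c,a)|^2dA(a)\le\int_{\mathbb T}e^{-2U}(\mathcal G\psi)^2d\zeta\le K^2.$$
Finally, $\int_{|a|<\rho}g(a)(1-\bar a\lambda)^{-2}dA(a)=\rho^2g(\rho^2\lambda)$ for holomorphic $g$. By dominated convergence,
$$\Lambda_c^\psi(b\varphi)=\lim_{\rho\to1}\int_{|a|<\rho}b(a)\varphi(a)\Phi(c,a)\,dA(a).$$
The Cauchy–Schwarz inequality completes the proof. ∎

We also need the following known fact. *Let $\mathcal L\subset X$ be a closed shift invariant subspace such that $\mathcal L\ominus\lambda\mathcal L$ is spanned by a unit vector $G$. Then $v\mapsto v/G$ is a contraction from $\mathcal L$ into $X$.* For $H^2$ this is Beurling's Theorem. For $A^2$ it holds because $G$ generates $\mathcal L$ [ARS] and $\|q\|\le\|qG\|$ for polynomials $q$ [He].

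The slices of a submodule need not generate a subspace of this kind. The next lemma gets around that difficulty.

**Lemma 7.** *Let $\varphi_1,\varphi_2,\ldots\in X$ be a finite or infinite sequence generating the closed invariant subspace $\mathcal L\ne0$. Call $h\in X$ admissible if there are finitely many bounded linear maps $k_1,\dots,k_J:\mathcal L\to X$ with*
$$hv=\sum_{j=1}^Jk_j(v)\varphi_j\qquad(v\in\mathcal L).$$
*Then $1$ is a limit in $X$ of admissible functions.*

*Proof.* The admissible functions form a $\mathbb C[\lambda]$-module. After renumbering and scaling, we may assume that $\varphi_1=\lambda^\nu\chi$ with $\chi(0)=1$, and that all of $\mathcal L$ vanishes to order at least $\nu$ at $0$.

Suppose that $h$ is admissible and $h(0)=0$. Then $w=\sum_jk_j(v)(0)\varphi_j$ vanishes to order greater than $\nu$, and
$$\frac h\lambda\,v=\sum_j\frac{k_j(v)-k_j(v)(0)\chi}{\lambda}\,\varphi_j+\frac w{\lambda^{\nu+1}}\,\varphi_1.$$
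Thus $h/\lambda$ is admissible.

Let $\mathcal L_0$ consist of the functions in $X$ of the form $\lambda^{-N}\sum p_j\varphi_j$, where the sum is finite and the $p_j$ are polynomials. Its closure $\mathcal L_1$ is invariant and contains $\mathcal L$ and $\chi$. If $v_n\in\mathcal L_0$ tend to $v$ and $v(0)=0$, then $(v_n-v_n(0)\chi)/\lambda$ lies in $\mathcal L_0$ and tends to $v/\lambda$. Hence $\mathcal L_1\ominus\lambda\mathcal L_1$ is spanned by a unit vector $G$.

Each $\varphi_j/G$ is admissible, since $(\varphi_j/G)v=(v/G)\varphi_j$. By the module property and repeated division by $\lambda$, so is $g/G$ for every $g\in\mathcal L_0$. Now let $g\to G$. ∎

## 5. Essential Reductivity in Two Variables

Let $\mathcal S\ne0$ be a cyclic or zero-based submodule of $H_t(\mathbb B^2)$. Fix nonzero generators $f_1,f_2,\dots$, using just one in the cyclic case.

We shall use a dense subspace $\mathcal Y$ of $L^2(v_t)\ominus\mathcal S$. In the cyclic case it is the whole space. In the zero-based case it consists of those $y$ for which $w\mapsto\int w\bar y\,dv_t$ is, on polynomials, a finite linear combination of derivatives at points of $\mathbb B^2$. We also require $y$ to be bounded if $t=2$, and compactly supported in $\mathbb B^2$ if $t>2$. By polynomial approximation, the same formula for the functional then holds on the Hardy space $H^1$, respectively on all holomorphic functions.

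We check density. For $t=2$, $\mathcal Y$ contains the generalized eigenvectors in $H_2\ominus\mathcal S$. It also contains the polynomials in $z,\bar z$ orthogonal to $H_2$, and these are dense in $L^2(\sigma)\ominus H_2$.

For $t>2$, $\mathcal Y$ contains $\partial\chi/\partial z_i$ divided by the density of $v_t$, for every $\chi\in C_c^\infty(\mathbb B^2)$. So any $w\perp\mathcal Y$ is holomorphic. By the mean value property, the functional given by a generalized eigenvector has a compactly supported representative. Hence $w\in\mathcal S$, as required.

The hypothesis on $\mathcal S$ enters only through the next lemma, which transfers a relation on one slice to the functionals $\Lambda_c$.

**Lemma 8.** *Let $u$ be a polynomial combination of the $f_j$, and let $y\in\mathcal Y$. Put $\Lambda_0=\Lambda_c^{u\bar y}$ and $\Lambda_j=\Lambda_c^{f_j\bar y}$. For almost every $c$ the following holds. Suppose that $h,k_j\in X$ and $b\in H^\infty(\mathbb D)$ satisfy*
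$$hu_c=\sum_{j=1}^Jk_j(f_j)_c,\qquad|\Lambda_j(b\varphi)|\le N_j\|\varphi\|_{A^2}\quad(\varphi\in H^\infty,\ 0\le j\le J).$$
*Then*
$$|\Lambda_0(b)|\le N_0\|1-h\|_{A^2}+\sum_{j=1}^JN_j\|k_j\|_{A^2}.$$

*Proof.* It suffices to find bounded holomorphic $h'\to h$ and $k_j'\to k_j$ in $A^2$ for which $\Lambda_0(bh')-\sum\Lambda_j(bk_j')\to0$. This difference equals $\int W(h',k')\bar y\,dv_t$, where
$$W(h',k')=(b\circ\tau_c)\,\frac{(h'\circ\tau_c)u-\sum_j(k_j'\circ\tau_c)f_j}{z_2-c}.$$

In the cyclic case $u=gf_1$ with $g$ a polynomial, and $k_1=hg_c$ for almost every $c$. Take polynomials $h'\to h$ and put $k_1'=h'g_c$. The function $(g-g_c\circ\tau_c)/(z_2-c)$ is holomorphic near the closed ball. Hence $W(h',k')\in H^\infty(\mathbb B^2)f_1\subset\mathcal S$, and the integral is zero.

In the zero-based case, let $\Pi$ be the finite set of points at which $y$ takes derivatives. Exclude those $c$ which are second coordinates of points of $\Pi$. Near $\Pi$, every function $W$ of the above form is then a combination of $u$ and the $f_j$ with holomorphic coefficients. Replacing the coefficients by polynomials with the same jets on $\Pi$ gives an element of $\mathcal S$. So the combination of derivatives represented by $y$ annihilates $W$.

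If $t>2$, take Taylor polynomials for $h'$ and $k_j'$. Since $y$ has compact support, the integrals converge to $\int W(h,k)\bar y\,dv_t$. The numerator of $W(h,k)$ vanishes on $z_2=c$, so $W(h,k)$ is holomorphic in the ball. The limit is therefore zero.

If $t=2$, take $h'=O_Nh$ and $k_j'=O_Nk_j$. Here $O_N$ is outer, $O_N(0)>0$, and $|O_N|=\min(1,N/(|h|+\sum|k_j|))$ on $\mathbb T$. These functions are bounded, converge as required when $N\to\infty$, and satisfy the same relation. So $W=W(h',k')$ is holomorphic.

For almost every $c$, the functions $u/(z_2-c)$ and $f_j/(z_2-c)$ are integrable on the sphere, and hence so is $W$. On almost every disk through the origin, $W$ is an $H^2$ function divided by a linear function with no zero on the circle, so it lies in $H^2$ of that disk. Integrating over these disks gives $W\in H^1$. Again the integral is zero. ∎

**Theorem 9.** *For $2\le t\le3$, every cyclic submodule and every zero-based submodule of $H_t(\mathbb B^2)$ is essentially reductive.*

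*Proof.* By Lemma 1(b) and symmetry, it suffices to show that $B_2u_n\to0$ whenever $u_n\to0$ weakly in $\mathcal S$ and $\|u_n\|\le1$. We may take the $u_n$ to be polynomial combinations of the generators. Choose $y_n\in\mathcal Y$ with $\|y_n\|\le1$ and $\|y_n-B_2u_n\|\to0$. Put $\psi_n=u_n\bar y_n$, so that $\|\psi_n\|_{L^1}\le1$. We must prove that $\int\bar z_2\psi_n\,dv_t\to0$.

If $t>2$, then $B_2u_n=\bar z_2u_n-Y_2^*u_n$ is bounded in $L^2(v_t)$ and tends to zero pointwise in the ball. Hence
$$\|f_jy_n\|_{L^1}\to0\quad\text{for each }j\qquad(t>2).\tag{10}$$

Fix $\eta\in(0,1)$ and let $r^2=1-\eta$. Apply Lemma 6 to $\psi_n$ with parameter $\eta/2$, and to $f_j\bar y_n$ with parameter $2^{-j-1}\eta$. The resulting constants $K_0,K_1,\dots$ do not depend on $n$. Let $E_n\subset\mathbb D$ be the union of the following sets:

- the exceptional sets in these applications of Lemma 6, and the null set of Lemma 8;
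- the null set where some $(f_j)_c$ is zero or is not in $X$;
- the set where $|c|>r$ or $\|(u_n)_c\|_X>1/\eta$.

By (6), $A(E_n)\le3\eta$. Since $\int_E|w-c|^{-1}dA(c)\le2A(E)^{1/2}$ for all $w$ and $E$,
$$\int_{E_n}|\Lambda_c^{\psi_n}(1)|\,dA(c)\le2\sqrt{3\eta}.\tag{11}$$

Let $c\notin E_n$. Let $h$ be admissible, in the sense of Lemma 7, for the sequence $(f_j)_c$, with maps $k_1,\dots,k_J$. Let $b$ be the product of the multipliers from Lemma 6 with indices $0,\dots,J$. Then $|b|\le1$ and $b(0)\ge1-\eta$. Lemma 8 gives
$$|\Lambda_c^{\psi_n}(b)|\le K_0\|1-h\|_{A^2}+\sum_{j=1}^JK_j\|f_jy_n\|_{L^1}\|k_j((u_n)_c)\|_{A^2}.\tag{12}$$

The function $1-b$ has nonnegative real part, so $|1-b(\lambda)|\le4\eta/(1-|\lambda|^2)$. By (5),
$$|\Lambda_c^{\psi_n}(1-b)|\le D_n(c):=\int\min\Big(2,\frac{16\eta}{|z_2-c|^2}\Big)\frac{|\psi_n|}{|z_2-c|}\,dv_t .$$
Fubini's Theorem gives $\int D_n\,dA\le C\sqrt\eta$, with $C$ absolute.

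Define the measurable function $\Delta_n(c)=(|\Lambda_c^{\psi_n}(1)|-D_n(c))^+$ off $E_n$, and put $\Delta_n=0$ on $E_n$. Off $E_n$ it is at most the right side of (12), for every admissible $h$. The choice $h=0$ gives $\Delta_n\le K_0$.

Now fix $c$ and $h$, and let $n\to\infty$ through the indices with $c\notin E_n$. The functions $(u_n)_c$ are bounded in $X$ and tend to zero pointwise, hence weakly. The sum in (12) therefore tends to zero. For $t>2$ this follows from (10). For $t=2$ it follows from the compactness of the inclusion $H^2(\mathbb D)\subset A^2$. Thus $\limsup\Delta_n(c)\le K_0\|1-h\|_{A^2}$, and Lemma 7 shows that $\Delta_n(c)\to0$.

By dominated convergence, $\int\Delta_n\,dA\to0$. Together with (7) and (11), this gives
$$\limsup_n\Big|\int\bar z_2\psi_n\,dv_t\Big|\le(C+2\sqrt3)\sqrt\eta.$$
Since $\eta$ is arbitrary, the proof is complete. ∎

Theorems 4, 5 and 9, with the one-variable results recalled in the Introduction, cover every Hardy and weighted Bergman module on a ball.

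**Corollary 10.** *For $t\ge m\ge1$ the following are equivalent:*

1. *every cyclic submodule of $H_t(\mathbb B^m)$ is essentially reductive;*
2. *every zero-based submodule is essentially reductive;*
3. *$I(V)$ is essentially reductive for every discrete set $V\subset\mathbb B^m$;*
4. *either $m=1$, or $m=2$ and $t\le3$.*

## 6. $K$-Homology Classes

One purpose of Conjecture 6 in [D2] was to attach an odd $K$-homology class to an arbitrary subvariety by means of its quotient module. By Theorem 5 this construction is not available in general for $m\ge3$. On the ball in $\mathbb C^2$ it always is.

**Corollary 11.** *Let $V$ be any subset of $\mathbb B^2$, and let $\mathcal Q$ be the quotient of the Hardy or Bergman module by $I(V)$. Then $\mathcal Q$ is essentially reductive, its essential spectrum $X_{\mathcal Q}$ lies in $\partial\mathbb B^2$, and it determines an element of $K_1(X_{\mathcal Q})$.*

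*Proof.* The first assertion follows from Theorem 9 and [D1, Theorem 1]. The proof of the latter shows that the coordinate multipliers $Z_i$ are diagonal modulo compact operators relative to $I(V)\oplus\mathcal Q$. Since $\sum Z_i^*Z_i-1$ is compact, $X_{\mathcal Q}$ lies in the sphere. The resulting extension of the compact operators by $C(X_{\mathcal Q})$ defines the class [BDF]. ∎

We have not decided whether the submodules in Theorem 9 are $p$-reductive for $p>2$, nor whether that theorem extends to finite multiplicity or to other domains in $\mathbb C^2$.
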